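\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\prof}{\boldsymbol{\pi},\mathbf{p}}

\title{Invariant Modeling on Arbitrary Systems of Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Masatlioglu and Wang showed that a rule for joining ordered categorical marginals commutes with the merging of categories (Invariant Aggregation, IA) exactly when it is given by a copula. Their rules are single-valued and cannot see what the categories contain. We drop both assumptions, as well as the order, and let the categories range over an arbitrary class of partitions. We determine exactly the classes on which their equivalence holds, and we prove a precise form of their conjecture that label-dependent rules are parametric families of copulas. We also determine exactly the classes on which every closed-valued multi-valued IA rule is given by a set of copulas. On a line every nonempty closed set of copulas occurs. On a circle the set must be closed under rotations, and in the plane under garbling.
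\end{abstract}

\section{Introduction}

An analyst who observes several variables in separate surveys needs a rule, or \emph{model}, for turning their marginals into a joint distribution. Invariant Aggregation (IA) asks that merging categories before applying the model give the same answer as merging them afterwards. \citet{CMW}, henceforth CMW, prove that the models with this property are the copula models.

Three restrictions are built into their theorem. First, the model sees only the ranks of the categories. If $40\%$ of households fall in the lower of two income brackets, it cannot ask whether the threshold was \$20,000 or \$80,000. Second, the categories lie on a line, which excludes hours of the day and districts on a map. Third, the model must name a single joint distribution. CMW conjecture that removing the first restriction leads to a parametric generalization of copulas, and they leave the multi-valued case open.

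We remove all three. Each variable comes with an arbitrary class of admissible survey designs, and the model may use everything about the design. The outcome is governed by a game in which tokens are placed on categories and carried along as the categories are merged and split. If the tokens can be gathered into two piles in enough ways, the single-valued IA models are exactly the parametric copula models. This proves the conjecture, and it leads to a necessary and sufficient condition for CMW's equivalence. For multi-valued models, a representation by a set of copulas is guaranteed if and only if any number of tokens can be placed and then carried to any other position.

Section~\ref{s:model} sets up the framework, and Section~\ref{s:main} proves the two main theorems. Section~\ref{s:unordered} treats graphs, circles and vector-valued variables. Section~\ref{s:other} examines the roles of null categories and of closedness. Section~\ref{s:end} discusses related work and what remains open.

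\section{Model}\label{s:model}

Fix $n\ge2$ and write $[k]=\{1,\dots,k\}$. Variable $i\in[n]$ takes values in a set $X_i$. It comes with a \emph{class} $\D_i$ of finite partitions of $X_i$, called \emph{designs}, whose blocks are called \emph{bins}. We assume only that $\D_i$ contains the trivial design $\{X_i\}$ and at least one other. Write $\pi\succeq\rho$ if $\pi$ refines $\rho$. The \emph{quotient map} $r:\pi\to\rho$ then sends each bin to the bin containing it. Images of measures are denoted by $r_\#$.

A \emph{profile} $(\prof)$ specifies a design $\pi_i\in\D_i$ and a distribution $p_i\in\Delta(\pi_i)$ for each $i$. A \emph{coupling} is a distribution on $\prod_i\pi_i$ with these marginals. A \emph{model} $f$ assigns a coupling to every profile. A \emph{multi-valued model} $\Phi$ assigns a nonempty closed set of couplings, so models are a special case. When only one variable is being changed, we display only its design and marginal, and maps act on its coordinate.

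\medskip\noindent\textbf{Invariant Aggregation (IA):} For each variable, all designs $\pi\succeq\rho$ in its class, all $p\in\Delta(\pi)$, and all data on the other variables,
\[
\Phi(\rho,r_\#p)=\{r_\#\tau:\tau\in\Phi(\pi,p)\}.
\]

A \emph{copula} is the cdf of a random vector $U$ with uniform marginals on $[0,1]$. Equivalently, it is a function on $[0,1]^n$ that vanishes when a coordinate is zero, has uniform margins, and gives every box nonnegative volume \citep{Nelsen}. Copulas are $1$-Lipschitz in each coordinate, so they form a compact set in the uniform norm.

A \emph{listing} of a class orders the bins of each design. Given listings and a copula $C$, the \emph{copula model} $f_C$ has cdf $C(F_{p_1}(s_1),\dots,F_{p_n}(s_n))$. Thus each cell receives the $C$-probability of the product of the \emph{quantile intervals} $[F_{p_i}(s_i-1),F_{p_i}(s_i))$. For a set $K$ of copulas, put $\Phi_K(\prof)=\{f_C(\prof):C\in K\}$.

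A listing is \emph{monotone} if all quotient maps are nondecreasing. An \emph{ordered} class is a class equipped with a monotone listing. Any class of interval partitions of a totally ordered set is an example. CMW's framework is the case of all finite interval partitions of $\R$, with $f$ assumed to depend on each design only through its number of bins.

We now describe the game, for a fixed class. A \emph{placement} of $k$ tokens is a pair $(\pi,a)$, where $\pi$ is a design and $a:[k]\to\pi$. There is a \emph{move} from $(\pi,a)$ to $(\rho,b)$ in two cases:
\begin{itemize}
\item $\pi\succeq\rho$, and $a_t\subseteq b_t$ for all $t$;
\item $\rho\succeq\pi$, $b_t\subseteq a_t$ for all $t$, and $b_s=b_t$ whenever $a_s=a_t$.
\end{itemize}
So tokens that meet stay together. Write $\leadsto$ for a finite sequence of moves. Tokens can be deleted, duplicated or renumbered along such a sequence: for any $h:[l]\to[k]$,
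\begin{equation}\label{e:follow}
(\pi,a)\leadsto(\rho,b)\quad\Longrightarrow\quad(\pi,a\circ h)\leadsto(\rho,b\circ h).
\end{equation}
A placement with $a$ injective is a \emph{$k$-configuration}. Moves between configurations are reversible, so $\leadsto$ is an equivalence relation on $k$-configurations.

\begin{lemma}\label{l:transport}
Let $\Phi$ satisfy IA, let $(\pi,a)\leadsto(\rho,b)$, and let $w\in\Delta([k])$. Then the map $a_t\mapsto b_t$ carries $\Phi(\pi,a_\#w)$ onto $\Phi(\rho,b_\#w)$.
\end{lemma}

\begin{proof}
It suffices to treat one move. For a coarsening this is IA. For a refinement, IA says that $b_t\mapsto a_t$ carries the second set onto the first. That map is a bijection between the occupied bins, which hold all the mass.
\end{proof}

For example, take outcomes $L<M<H$ and underline the occupied bins. The moves
\[
\underline{LM}\mid\underline{H}\quad\leadsto\quad\underline{L}\mid M\mid\underline{H}\quad\leadsto\quad\underline{L}\mid\underline{MH}
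\]
show that an IA model must treat the two outer designs alike whenever the middle one is admissible.

Place one token on each bin of a design $\pi$. A nonempty proper subset $A\subset\pi$ is a \emph{cut} if some sequence of moves gathers the tokens of $A$ in one bin and all the others in a second bin. Complements of cuts are cuts. By \eqref{e:follow}, so are preimages of cuts under quotient maps. Our results turn on two properties of a class.

\medskip\noindent\textbf{Resolvability:} For every design $\pi$, the indicators of its cuts and the constant function span $\R^\pi$.

\medskip\noindent\textbf{Mobility:} For every $k$, there are $k$-configurations, and any two are equivalent after renumbering the tokens of one of them.
\medskip

In an ordered class, moves preserve the weak order of the tokens, so every cut is an initial or final segment. Such a class is therefore resolvable exactly when all nonempty proper initial segments are cuts. This holds for every class of interval partitions that is closed under merging adjacent bins.

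The class of all finite interval partitions of an infinite totally ordered set is also mobile. Indeed, a token slides to an empty neighboring bin by a merge and a split. Any two $k$-configurations can thus be brought to the first $k$ bins of a common refinement.

\section{Main Results}\label{s:main}

\subsection{Single-Valued Models}

A nontrivial design is \emph{linear} if its bins can be ordered so that its cuts are exactly the nonempty proper initial and final segments. This order is unique up to reversal. A design is \emph{branching} if it has three bins, each separated from the other two by a cut.

\begin{lemma}\label{l:dichotomy}
In a resolvable class, every nontrivial design is linear or branching. A quotient map between linear designs is nondecreasing or nonincreasing.
\end{lemma}

\begin{proof}
Let $\pi$ be nontrivial and not branching. Suppose first that two cuts $A,B$ \emph{cross}, meaning that there are bins $x_1\in A\cap B$, $x_2\in A\setminus B$, $x_3\notin A\cup B$ and $x_4\in B\setminus A$. Read indices modulo $4$. In the triple $x_{j-1},x_j,x_{j+1}$, each outer bin is separated from the other two by $A$ or $B$. Hence no cut separates $x_j$ from both its neighbors. Every cut indicator $\chi$ therefore satisfies $\chi(x_1)+\chi(x_3)=\chi(x_2)+\chi(x_4)$, as does the constant. This contradicts resolvability.

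Now take a minimal cut $A$ and a bin $a\in A$. Suppose two cuts $B,D$ containing $a$ are not nested. They do not cross, so $B\cup D=\pi$. By minimality of $A$, there are bins $b\in B^c\setminus A$ and $d\in D^c\setminus A$. The cuts $A,B^c,D^c$ then show that $\pi$ is branching, a contradiction. So the cuts containing $a$ form a chain. By resolvability it has $|\pi|-1$ members, and $\pi$ is linear.

For the last claim, the preimages of the nonempty proper initial segments form a chain of cuts. They are therefore all initial or all final.
\end{proof}

In any class, link two nontrivial designs when one refines the other, and consider the resulting connected \emph{components}. A component is \emph{isolated} if it consists of a single two-bin design. In a resolvable class there are three types of component:
\begin{itemize}
\item A \emph{branching} component contains a branching design. We list its designs arbitrarily.
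\item An \emph{oriented} component has only linear designs, and their orders can be chosen to make all quotient maps nondecreasing. We use such a choice as the listing.
\item A \emph{twisted} component has only linear designs, but no such choice exists. We list each design in either of its two orders.
\end{itemize}
In a resolvable ordered class, every component is oriented by the given listing.

The \emph{parameter} $\theta_i$ of $(\pi_i,p_i)$ is the component of $\pi_i$, unless that component is isolated, in which case it is the pair $(\pi_i,p_i)$ itself. The trivial design may be given any parameter. A \emph{parametric copula model} is a model
\begin{equation}\label{e:param}
f(\prof)=f_{C_\theta}(\prof),\qquad\theta=(\theta_1,\dots,\theta_n),
\end{equation}
where the copulas $C_\theta$ satisfy the following for each $i$, with $U\sim C_\theta$.
\begin{itemize}
\item[(P1)] On the face $u_i=1$, $C_\theta$ does not depend on $\theta_i$.
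\item[(P2)] If $\theta_i$ is twisted, replacing $U_i$ by $1-U_i$ preserves the law of $U$.
\item[(P3)] If $\theta_i$ is branching, $U_i$ is independent of $U_{-i}$.
\end{itemize}

\begin{theorem}\label{t:single}\leavevmode
\begin{itemize}
\item[(a)] If all classes are resolvable, a model satisfies IA if and only if it is a parametric copula model.
\item[(b)] If all classes are ordered and one is not resolvable, some IA model is not of the form \eqref{e:param} for any family of copulas.
\item[(c)] For arbitrary classes and listings, the IA models are exactly the copula models if and only if each listing is monotone and each class is resolvable with a single component, which is not isolated.
\end{itemize}
\end{theorem}

The idea is as follows. By Lemma~\ref{l:transport}, the joint probability of a cut and an event in the other variables depends only on the mass of the cut. This dependence propagates through a component, up to reflection. In a branching design it obeys Cauchy's equation and must be linear. When an ordered class is not resolvable, the obstruction in the game yields a perturbation of independence that marginals supported on two bins cannot detect.

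\begin{proof}
\emph{Part (a), ``only if'', Step 1: one variable.} Fix $i$, the data on the other variables, and an event $E$ in those variables. For $A\subseteq\pi\in\D_i$, let $g(\pi,p)(A)=f(\pi,p)(A\times E)$. Then $0\le g(\pi,p)\le p$. Coarsening to the trivial design shows that the total mass $v$ of $g(\pi,p)$ is constant. By Lemma~\ref{l:transport}, each cut $A$ of $\pi$ has a function $\phi_A$ on $[0,1]$ such that
\[
g(\pi,p)(A)=\phi_A(p(A)),\qquad\phi_A(0)=0,\quad\phi_A(1)=v.
\]
Writing $\phi^*(u)=v-\phi(1-u)$, we have $\phi_{A^c}=\phi_A^*$.

Let $A,B$ be cuts of $\pi$. If one bin lies in both and another lies in neither, giving these bins masses $u$ and $1-u$ shows that $\phi_A=\phi_B$. Otherwise $A$ and $B^c$ are nested, and the same argument gives $\phi_A=\phi_B^*$. By IA, a cut and its preimage under a quotient map have the same function. Hence the pair $\{\phi_A,\phi_A^*\}$ is the same for all cuts in a component.

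Suppose the component is branching. Take a branching triple and cuts $A,B,D$ that contain only its first, second and third bin, respectively. Masses $x,y,1-x-y$ on the triple give
\[
\phi_A(x)+\phi_B(y)=\phi_D^*(x+y).
\]
Setting $y=0$, and then $x=0$, shows that these three functions coincide. So $\phi_A$ is additive and nonnegative, and therefore $\phi_A(u)=vu$. This holds for all cuts in the component, and resolvability gives $g(\pi,p)=vp$ there.

Suppose instead that all designs in the component are linear. The initial cuts of a design share one function, since they contain its first bin and omit its last. In an oriented component, this function $\phi$ is common to all designs. In a twisted component we have $\phi=\phi^*$. Otherwise, ordering each design so that its initial cuts have the function $\phi$ would orient the component.

Thus every component has a function $\phi$ such that, for each design in it and for the trivial design,
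\begin{equation}\label{e:one}
g(\pi,p)(\text{first $s$ bins})=\phi(F_p(s)),\qquad 0\le s\le|\pi|.
\end{equation}

\emph{Step 2: the copulas.} Fix a reference design in each component, with at least three bins unless the component is isolated. Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a tuple of components. Give the first and last bins of the $i$th reference design masses $u_i$ and $1-u_i$, and let $H_\gamma(u)$ be the probability that $f$ assigns to the first cell. Applying \eqref{e:one} to each variable in turn gives
\begin{equation}\label{e:all}
F_{f(\prof)}(s)=H_\gamma(F_{p_1}(s_1),\dots,F_{p_n}(s_n))
\end{equation}
whenever each $\pi_i$ is trivial or lies in $\gamma_i$.

Let $\theta$ be a parameter with components $\gamma$. Put $S_i=\{0,F_{p_i}(1),1\}$ if $\theta_i$ is a pair $(\pi_i,p_i)$, and $S_i=[0,1]$ otherwise. The function $H_\gamma$ vanishes when a coordinate is zero and has uniform margins. Consider a box $\prod_i[x_i,y_i]$ with vertices in $\prod_iS_i$. In each non-isolated coordinate, put masses $x_i,y_i-x_i,1-y_i$ on the first three reference bins. In each isolated coordinate, use $p_i$. By \eqref{e:all}, the $H_\gamma$-volume of the box is the probability of an event, so it is nonnegative.

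Restricting $H_\gamma$ to $\prod_iS_i$ and interpolating linearly in each isolated coordinate therefore gives a copula $C_\theta$ that satisfies \eqref{e:param}. Property (P1) follows from \eqref{e:all} with $\pi_i$ trivial. In twisted and branching coordinates, Step 1 gives, respectively,
\[
H_\gamma(u)=H_\gamma(1,u_{-i})-H_\gamma(1-u_i,u_{-i}),\qquad H_\gamma(u)=u_iH_\gamma(1,u_{-i}).
\]
These identities survive interpolation in the other coordinates, and they are (P2) and (P3).

\emph{Part (a), ``if''.} Let $\pi\succeq\rho$. If $\rho$ is trivial, IA follows from (P1). Otherwise the parameter is unchanged. In a branching component, IA follows from (P3). In the other components, a nondecreasing quotient map just joins consecutive quantile intervals. A quotient map that is not nondecreasing occurs only in a twisted component. By Lemma~\ref{l:dichotomy} it joins consecutive intervals after the reflection $u\mapsto1-u$, so (P2) applies.

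\emph{Part (b).} Say $\D_1$ is not resolvable. Call an increasing $k$-configuration \emph{stuck at} $j\in[k-1]$ if no sequence of moves gathers tokens $1,\dots,j$ in one bin and the rest in a second bin. Stuck configurations exist. Choose one with $k$ minimal, so that $k\ge3$, and let $\E$ be its equivalence class. All members of $\E$ are increasing and stuck at $j$.

Any coarsening that merges two tokens of a member of $\E$ also merges tokens $j$ and $j+1$. Otherwise the occupied bins would form a smaller configuration, which is stuck by \eqref{e:follow}. Define a signed measure on $\pi\in\D_1$ by
\[
\eta_1(\pi,p)=\sum_{a:(\pi,a)\in\E}\Big(\prod_{t=1}^kp(a_t)\Big)(\delta_{a_j}-\delta_{a_{j+1}}).
\]
It has total mass zero. At a bin $x$, the positive terms sum to at most $p(x)$, and likewise the negative terms in absolute value. Hence $|\eta_1|\le p$.

Under a quotient map $r:\pi\to\rho$, the terms in which tokens merge vanish. The remaining $a$ are exactly the lifts of the configurations $(\rho,b)\in\E$. Summing $\prod_tp(a_t)$ over the lifts of $b$ gives $\prod_t(r_\#p)(b_t)$. So $r_\#\eta_1(\pi,p)=\eta_1(\rho,r_\#p)$.

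Define $\eta_2$ on $\D_2$ by the same formula, using all increasing $2$-configurations and $j=1$. It has the same properties. Therefore
\[
f=(p_1\otimes p_2+\eta_1\otimes\eta_2)\otimes p_3\otimes\dots\otimes p_n
\]
is an IA model. Fix $(\pi_1,a)\in\E$ and the data on the other variables, with $p_2$ uniform on two bins, so that $\eta_2\ne0$. If \eqref{e:param} held, one copula $C$ would serve for all $p_1\in\Delta(\pi_1)$. When $p_1$ is carried by the first and last bins, $\eta_1=0$. So $C(u,y)=uC(1,y)$ for all $u$ and all vectors $y$ of cumulative probabilities of the other variables. Variable $1$ would then be independent of the rest for every $p_1$. This fails for $p_1$ uniform on $a_1,\dots,a_k$.

\emph{Part (c).} The conditions are sufficient by (a). Conversely, suppose the IA models are exactly the copula models. If a quotient map reversed two bins, give each of them mass $1/2$ and let another variable be uniform on two bins. The copula $\min_iu_i$ would then violate IA. So the listings are monotone, and the classes are resolvable by (b).

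Suppose $\D_1$ has two components or an isolated one. Let $\theta_1^\circ$ be the parameter of a marginal that is uniform on two bins. Use the copula $\min(u_1,u_2)\prod_{i>2}u_i$ when $\theta_1=\theta_1^\circ$, and $\prod_iu_i$ otherwise. By (a) this is an IA model, so it equals some $f_C$. Every $u\ne1/2$ is the mass of the first bin at some parameter other than $\theta_1^\circ$. Hence $C(u,y)=uC(1,y)$ for these $u$, with $y$ as above, and by continuity for $u=1/2$ too. This contradicts the choice of copula at $\theta_1^\circ$.
\end{proof}

We record three consequences.
\begin{itemize}
\item CMW's conjecture concerns classes of interval partitions. Their axiom compares a design with each of its adjacent merges, and every class closed under these merges is resolvable. On any such class, the IA models are thus the families $(C_\theta)$ satisfying (P1). For $n=2$, (P1) is automatic.
\item The parameter can matter. Suppose one agency may use any subset of the thresholds $\{10,20\}$, and another any subset of $\{15,25\}$. There are two components, and each agency has its own copula.
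\item Suppose $|X_i|\ge3$ and a class closed under merging contains all interval partitions with at most three bins. Any two thresholds then occur in a common design, so there is one component. Independence of labels, which CMW assume, is then a consequence of IA.
\end{itemize}

\subsection{Multi-Valued Models}

\begin{theorem}\label{t:multi}\leavevmode
\begin{itemize}
\item[(a)] If all classes are mobile, there are listings under which every multi-valued IA model equals $\Phi_K$ for a unique nonempty closed set $K$ of copulas. If the classes are also ordered, their given listings work and every such $K$ occurs.
\item[(b)] If some class is not mobile, there is a multi-valued IA model that is not of the form $\Phi_K$ for any listings and any set $K$.
\end{itemize}
\end{theorem}

In particular, three bins suffice for single-valued models, but no finite bound suffices for multi-valued ones.

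A mobile class comes with no order and no notion of adjacency, so we must first construct them. Call a sequence $(c_k)_{k\ge1}$ \emph{coherent} if $c_k$ is an equivalence class of $k$-configurations, and deleting any token from a member of $c_{k+1}$, keeping the others in order, gives a member of $c_k$. Given such a sequence, call $h:[k]\to[l]$ \emph{realizable} if
\[
(\pi,a)\leadsto(\rho,b\circ h)\quad\text{for some }(\pi,a)\in c_k\text{ and }(\rho,b)\in c_l.
\]
By \eqref{e:follow}, this then holds for all such configurations, and realizable maps are closed under composition. Increasing injections are realizable by coherence.

\begin{lemma}\label{l:ramsey}
A mobile class has a coherent sequence. For any such sequence, every nondecreasing map is realizable.
\end{lemma}

\begin{proof}
By mobility, there are at most $k!$ equivalence classes of $k$-configurations. Fix $m$. In a configuration with many tokens, color each set of $k\le m$ tokens, taken in order, by its class. Ramsey's theorem gives $m$ tokens on which the color depends only on $k$. So coherent strings $(c_1,\dots,c_m)$ exist for every $m$. There are finitely many of each length, and K\"onig's lemma gives an infinite sequence.

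We claim that for each $j\in[k]$, some realizable surjection $[k+1]\to[k]$ has two points over $j$. In a design with at least $2k$ bins, choose two members of $c_k$ on disjoint sets of bins. Along a sequence of moves between them, the bin of token $j$ changes at some step. This gives $(\pi,a),(\rho,b)\in c_k$ with $\pi\succeq\rho$, $a_t\subseteq b_t$ for all $t$, and $a_j\ne b_j$. Add a token on another bin of $\pi$ inside $b_j$, renumber to obtain a member of $c_{k+1}$, and coarsen to $\rho$. This proves the claim.

Composing such maps, we obtain a realizable $h:[m]\to[k]$, for some $m$, that takes every value at least $k+1$ times. Read $h(1),h(2),\dots$ until some value has appeared twice, and keep those two positions. Start afresh from the next position, ignoring values already used, and repeat. Each round passes over at most one occurrence of each value that remains unused, so $k$ rounds can be completed.

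The kept positions define an increasing injection $e:[2k]\to[m]$ with $h\circ e=\sigma\circ d$, where $d(t)=\lceil t/2\rceil$ and $\sigma$ is a permutation. Precomposing with $t\mapsto2t$ shows that $\sigma$ is realizable. So is $\sigma^{-1}$, being a power of $\sigma$, and hence so is $d$. Restricting $d$ to $\{2,4,\dots,2k\}\cup\{2j-1\}$ gives the nondecreasing surjection $[k+1]\to[k]$ that merges $j$ and $j+1$. These surjections and the increasing injections generate all nondecreasing maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
\emph{Part (a).} Fix a coherent sequence for each class, and list each design $\pi$ so that its bins form a member of $c_{|\pi|}$. Given $q=(q_1,\dots,q_n)$ with $q_i\in\Delta([k_i])$, place the masses $q_i$ on a member of $c_{k_i}$ in $\D_i$. Let $\Psi(q)$ be the value of $\Phi$ at this profile, read as a set of distributions on $\prod_i[k_i]$. By Lemma~\ref{l:transport}, $\Psi$ is well defined, $\Phi(\prof)=\Psi(\mathbf p)$, and in each coordinate
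\begin{equation}\label{e:natural}
h_\#\Psi(q)=\Psi(h_\#q)\quad\text{for every realizable }h.
\end{equation}

By \eqref{e:natural} for increasing injections, zero entries of $q$ can be ignored. We may thus identify $q$ with its \emph{grid} $G$, the product of the sets of endpoints of its quantile intervals. By Lemma~\ref{l:ramsey} and \eqref{e:natural}, if $G'\supseteq G$, then merging cells maps $\Psi(G')$ onto $\Psi(G)$. Define the closed set
\begin{equation}\label{e:K}
K=\{C:f_C(G)\in\Psi(G)\text{ for every grid }G\}.
\end{equation}
Clearly $\Phi_K\subseteq\Phi$. For the reverse inclusion, let $\tau\in\Psi(G_0)$. For $G\supseteq G_0$, put
\[
K_G=\{C:f_C(G_0)=\tau,\ f_C(G)\in\Psi(G)\}.
\]
This set is compact. It is nonempty, because we can lift $\tau$ to $\Psi(G)$ and spread the mass of each cell uniformly over that cell. The sets $K_G$ decrease as $G$ grows, and any finitely many grids lie in a common grid. So they have a common member $C$. Then $C\in K$ and $f_C(G_0)=\tau$.

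Suppose a closed set $K'$ also represents $\Phi$. Each member of either set agrees, on any given grid, with a member of the other. The Lipschitz property and closedness give $K'=K$.

In a mobile ordered class, moves preserve order, so the increasing $k$-configurations form a single equivalence class. These classes are coherent and give the original listing. Every $f_C$ satisfies IA under monotone listings, and hence so does every $\Phi_K$. Its values are closed when $K$ is closed, by compactness.

\emph{Part (b).} We make variables $3,\dots,n$ independent of each other and of the first two. We view a coupling of the first two as a matrix with rows indexed by $\pi_1$. A coupling can always be lifted to a refinement by splitting rows or columns in proportion to the new marginal. This preserves rank, while merging cannot increase it.

Suppose first that some class has a bounded number of bins. Number the variables so that $\D_1$ has the smallest maximum $m\ge2$. Fix a design $\pi_1^\circ$ with $m$ bins and the uniform marginal $p_1^\circ$. Let $\Phi$ allow all couplings if $(\pi_1,p_1)=(\pi_1^\circ,p_1^\circ)$, and the couplings of rank less than $m$ otherwise. Its values are nonempty and closed. A proper coarsening of variable $1$ leaves fewer than $m$ rows, so every coupling is allowed there. Proportional lifting now gives IA in both variables.

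Take $p_2$ uniform on $m$ bins. At $(\pi_1^\circ,p_1^\circ)$ a coupling of rank $m$ is allowed. If it came from a copula $C\in K$, then $f_C$ would still have rank $m$ for all $p_1$ near $p_1^\circ$. So $\Phi\ne\Phi_K$.

Suppose next that all classes are unbounded, and that $\D_1$ has two $k$-configurations that are inequivalent under every renumbering. Then $k\ge2$, since all $1$-configurations are equivalent through the trivial design. Let $\E$ consist of the configurations equivalent to a renumbering of the first. Let $\Phi$ allow the couplings in which
\[
\text{rows }a_1,\dots,a_k\text{ are linearly dependent for every }(\pi_1,a)\in\E.
\]
The values are closed and contain the product coupling. Merging or proportionally splitting columns preserves the condition.

Now let $\pi_1\succeq\rho_1$. If $(\rho_1,b)\in\E$, each $k\times k$ minor of the merged rows $b_1,\dots,b_k$ is a sum of minors of rows $a_1\subseteq b_1,\dots,a_k\subseteq b_k$. All these configurations lie in $\E$, so merging rows preserves the condition. Conversely, split an allowed coupling proportionally and let $(\pi_1,a)\in\E$. If two of the $a_t$ lie in one bin of $\rho_1$, their rows are proportional. Otherwise the rows are multiples of the rows of a member of $\E$. In both cases they are dependent. Thus IA holds.

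Take $p_2$ uniform on $k$ bins, and $p_1$ uniform on one or the other of our two configurations. After null rows and columns are deleted, any $\Phi_K$ gives the same set of $k\times k$ matrices in both cases. But $\Phi$ allows only singular matrices in the first case, and it allows $k^{-1}$ times the identity in the second.
\end{proof}

\section{Unordered Categorical Variables}\label{s:unordered}

CMW derive independence for unordered variables by adding a neutrality axiom. When adjacency is given by a graph, a single cycle or fork has the same effect, with no symmetry assumption.

\begin{proposition}\label{p:graph}
Let $X_i$ be a finite connected graph other than a path, and let $\D_i$ consist of its partitions into connected sets. Under every single-valued IA model, variable $i$ is independent of the others, whatever their classes.
\end{proposition}

\begin{proof}
Given a design, take a rooted spanning tree of the adjacency graph of its bins. Deleting a tree edge gives a two-bin coarsening, so the subtree below each non-root bin is a cut. The indicator of a bin is that of its subtree minus those of its children's subtrees. Hence the class is resolvable. It has one component, because the partition into vertices refines every design.

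If this component were not branching, Lemma~\ref{l:dichotomy} would order the vertices so that every bin is an interval. Each edge is a bin of some design, so the graph would be a path. The component is therefore branching. Step 1 in the proof of Theorem~\ref{t:single}, which uses only $\D_i$, gives independence.
\end{proof}

Twisted components also occur. On a star with three leaves, allow only the connected partitions with at most three bins. All nontrivial designs are linear and lie in one component. An orientation would put each leaf either first or last, and any two leaves at opposite ends, which is impossible. Here (P2) is the exact restriction.

Multi-valued models leave more room for dependence. The \emph{circular} class consists of all finite partitions of a circle into arcs, listed counterclockwise from any starting bin. A mobile class is \emph{free} if any two $k$-configurations are equivalent without renumbering. We list a free class arbitrarily.

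To recognize such classes, suppose that any two designs have a common refinement in the class. Suppose also that any finitely many distinct points lie in the interiors of distinct bins of some design. For distinct points $x_1,\dots,x_k$, all configurations with $x_t\in a_t$ are then equivalent, and their equivalence class is locally constant in $(x_1,\dots,x_k)$.

In $\R^d$ with $d\ge2$, the tuples of distinct points form a connected set. So the classes of rectangular grids, of partitions into boxes, and of partitions into convex sets are all free. On the circle, the counterclockwise tuples form a connected set. So the circular class is mobile, and its counterclockwise configurations determine a coherent sequence.

Let $U\sim C$. A \emph{rotation} of coordinate $i$ replaces $U_i$ by $U_i+\alpha$ modulo $1$. A \emph{garbling} replaces $U_i$ by a variable whose conditional law given $U$ is $M(U_i,\cdot)$, where $M$ is a Markov kernel that preserves the uniform distribution.

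\begin{theorem}\label{t:three}
Suppose each class is mobile and ordered, or circular, or free. A multi-valued model satisfies IA if and only if it equals $\Phi_K$ for a nonempty closed set $K$ that is closed under rotations of each circular coordinate and garblings of each free coordinate.
\end{theorem}

\begin{proof}
For the ``only if'' part, take $K$ from \eqref{e:K} and let $C\in K$.

In a circular coordinate, cyclic shifts of $[m]$ are realizable. Let $C'$ be the rotation of $C$ by a rational $\alpha$. If $m\alpha$ is an integer, the table of $C'$ on the uniform grid of mesh $1/m$ is a cyclic shift of that of $C$. By \eqref{e:natural}, $C'$ agrees on this grid with a member of $K$. Letting $m\to\infty$ gives $C'\in K$. Continuity in $\alpha$ gives all rotations.

In a free coordinate all permutations are realizable, and by Lemma~\ref{l:ramsey} so are all maps. Let $C'$ be the garbling of $C$ by $M$. Fix a grid $G$ with intervals $J_1,\dots,J_k$ in coordinate $i$, and let $E$ range over its cells in the other coordinates. Divide $[0,1]$ into equal intervals $I_1,\dots,I_m$. Draw $h(1),\dots,h(m)\in[k]$ independently, with $\Pr(h(s)=t)=m\int_{I_s}M(u,J_t)\,du$. By \eqref{e:natural}, every realization of
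\[
\tau_m(t,E)=\sum_{s=1}^m\mathbf 1\{h(s)=t\}\Pr(U_i\in I_s,\ U_{-i}\in E)
\]
is of the form $f_D(q)$ for some $D\in K$ and some $q$.

Each entry of $\tau_m$ has variance at most $1/m$. The interval averages of $M(\cdot,J_t)$ converge to that function in $L^1$, so the mean of $\tau_m$ converges to $f_{C'}(G)$. Hence some realizations converge to $f_{C'}(G)$. The tables $f_D(q)$ of a fixed shape with $D\in K$ form a compact set, so $f_{C'}(G)\in\Psi(G)$. As $G$ was arbitrary, $C'\in K$.

For the ``if'' part, fix a quotient map $r:\pi\to\rho$ and a marginal $p$. There is a measure-preserving bijection $T$ of $[0,1)$ that sends the quantile interval of each bin $x$ into that of $r(x)$. We can take $T$ to be the identity in an ordered class, a rotation in the circular class, and an exchange of intervals in a free class. Let $TC$ be the copula obtained by applying $T$ to $U_i$. Then $r_\#f_C(\pi,p)=f_{TC}(\rho,r_\#p)$. Since $K$ is closed under both $T$ and $T^{-1}$, IA follows.
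\end{proof}

If $K$ is a singleton, averaging over rotations or using the constant kernel shows that every circular or free variable is independent of the rest. Larger sets behave differently. For two circular variables, the laws of $(V,V+\alpha\bmod1)$, with $V$ uniform and $\alpha\in[0,1]$, form an admissible $K$. This model says that two daily activities are perfectly synchronized in rank, with an unknown lag. It satisfies IA, although none of its single-valued selections does.

\section{Other Applications}\label{s:other}

\subsection{Strictly Positive Marginals}

The game passes through bins of mass zero, which CMW also allow. In the main cases of interest, Theorem~\ref{t:single}(a) does not depend on this convention.

\begin{proposition}
Suppose no class has an isolated component, and resolvability holds using only the cuts given by two-bin coarsenings. Then a single-valued IA model defined only on strictly positive marginals extends to an IA model on all profiles.
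\end{proposition}

\begin{proof}
For a two-bin design $\{A,A^c\}$, define $\phi_A$ on $(0,1)$ as in Step 1. This design has a proper refinement $\pi$, which has another two-bin coarsening $\{B,B^c\}$. After taking complements if necessary, $A\cap B$, $B\setminus A$ and $(A\cup B)^c$ are nonempty. For $0<u<u'<1$, there are strictly positive $p\in\Delta(\pi)$ with $p(A)=u$, $p(B)=u'$ and $p(A\setminus B)$ arbitrarily small. Since $0\le g\le p$, we get $|\phi_A(u)-\phi_B(u')|\le u'-u$.

For $u<u'<u''<1$, it follows that $|\phi_A(u)-\phi_A(u')|\le(u''-u)+(u''-u')$. Letting $u''\downarrow u'$ shows that $\phi_A$ is $1$-Lipschitz, and so is $\phi_{A^c}$. By the spanning assumption, $f(\boldsymbol\pi,\cdot)$ is Lipschitz for each $\boldsymbol\pi$. Its continuous extension has the correct marginals and satisfies IA.
\end{proof}

\subsection{Values That Are Not Closed}

Taking the closure of each value preserves IA. So Theorems~\ref{t:multi}(a) and~\ref{t:three} describe all nonempty-valued IA correspondences up to closure. The closure cannot be omitted, as the following example shows.

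Take $n=2$ and all finite interval partitions of $\R$. Allow the couplings that are positive on the product of the supports and whose cdf is rational wherever both marginal cdfs lie in $(0,1)$. Merging preserves these properties. To refine an allowed coupling, split it proportionally and then perturb the new interior cdf values to nearby rationals. Hence the values are nonempty and IA holds. However, no copula generates only allowed couplings, since it would be rational-valued, and thus constant, on $(0,1)^2$.

\section{Conclusion and Related Literature}\label{s:end}

We have found the exact domain of the equivalence between IA and copula models, described the label-dependent models that arise outside it on resolvable classes, and found the exact domain of the representation by sets of copulas.

The axiom and the questions come from \citet{CMW}, whose Theorem 1 is a special case of both Theorem~\ref{t:single} and Theorem~\ref{t:multi}. Step 2 of our first proof follows their idea of reading the copula from two bins and checking its volumes on three. Independence has been characterized under full invariance in their Theorem 2, by \citet{DSS} for measure-preserving transformations, and by \citet{BF} for measurable maps. Our conclusion for vector-valued variables is in the spirit of the impossibility theorem of \citet{GQR} for copulas with multivariate margins.

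The use of Cauchy's equation to obtain proportionality is standard in the theory of non-manipulable division rules \citep{JMS}. The closest precedent for Proposition~\ref{p:graph} is \citet{Ju}, who characterizes the allocation rules that no connected coalition of a network can manipulate. Our game is a relative of sliding puzzles on graphs \citep{Wilson}. The first paragraph of the proof of Lemma~\ref{l:ramsey} adapts Fra\"{\i}ss\'e's argument that infinite monomorphic relations are chainable \citep{Fraisse}. The perturbation in Theorem~\ref{t:single}(b) is of Farlie--Gumbel--Morgenstern type \citep[see][]{Nelsen}. The garbling step in Theorem~\ref{t:three} is a version of the approximation of Markov operators by measure-preserving maps \citep{Brown}.

Three questions remain open. We do not describe all single-valued IA models on classes that are not resolvable. For mobile classes outside Theorem~\ref{t:three}, we do not list the admissible sets $K$ explicitly. Finally, under our axiom a correspondence that is empty at one profile is empty at all of them. Falsifiable models such as random utility, which CMW also mention, therefore need a weaker axiom and are not covered here.

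\end{document}
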